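\documentclass{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{remark}{\par\smallskip$\triangleleft$\,\,{\bf Remark:}}{$\triangleright$\par\smallskip}
\newcommand{\dbar}{{\overline{\partial}}}

\title[A scalar proof of the McLaughlin--Miller asymptotics]
{A scalar proof of the McLaughlin--Miller asymptotics for polynomials
orthogonal on the unit circle with nonanalytic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the uniform asymptotic formulae of McLaughlin
and Miller for polynomials orthogonal on the unit circle with weight
$e^{-V}$ or $e^{-nV}$, where $V$ has finitely many derivatives. One
argument covers both weights. We truncate the Fourier series of $V$ at a
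small multiple of the degree, and insert the result into two scalar
equations that follow directly from orthogonality. No Riemann--Hilbert
problem, $\dbar$ problem or equilibrium measure is needed, and several of
the error estimates are improved.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials with nonanalytic weights.}
Let $\phi$ be a positive weight on the unit circle, let $\pi_n$ be the
monic polynomial of degree $n$ orthogonal to $1,z,\dots,z^{n-1}$ in
$L^2(\phi\,d\theta/2\pi)$, and let $1/\gamma_n$ be its norm. For a fixed
weight, the behavior of $\pi_n$ as $n\to\infty$ is a classical subject.
Uniform asymptotics on the circle go back to Bernstein and Szeg\H{o}
\cite[Chapter XII]{Szego}, and derivatives were studied by H\"orup
\cite{Horup}, among others. For varying weights, the approximation method
of Totik \cite{Totik}, recently extended by Denisov and Yattselev
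\cite{DY}, gives asymptotics under weak hypotheses, with an error $o(1)$
away from the support.

McLaughlin and Miller \cite{MM} treated both $\phi=e^{-V}$ and
$\phi=e^{-nV}$, for $V$ with $k$ bounded derivatives. Their main result
describes $\pi_n$ outside, on and inside the circle, with errors that are
uniform and explicit in $k$. They start from a matrix Riemann--Hilbert
problem, extend the factors of its jump matrix nonanalytically, and remove
the remaining jump with a model solution. The resulting $\dbar$ problem is
solved by a Neumann series of area integrals, in spaces of differentiable
matrix functions. We know of no other proof of their estimates for varying
weights. The purpose of this paper is to give a simpler one.

\subsection{The essence of the argument.}
Orthogonality can be written as two linear equations involving a single
unimodular function $u$, which is $z^n$ times the phase function of the
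weight. These equations do not change if a function analytic in the disk
is subtracted from $u$. It is therefore enough to find such a function $g$
with $u-g$ small.

For a fixed weight, one could approximate the phase function by a
trigonometric polynomial. For a varying weight the phase function
oscillates as fast as $z^n$, and we approximate its \emph{logarithm}
instead, with degree $\varepsilon n$. This replaces $u$ by a function
$\tilde u$ that is analytic for $z\ne0$. At a distance of order
$\log(n)/(\varepsilon n)$ inside the circle, $\tilde u$ is as small as any
prescribed power of $n$, provided that $\varepsilon$ is small. Cauchy's
inequality then shows that the Laurent coefficients of $\tilde u$ of low
index are negligible, and the remaining ones define $g$. The same function
$g$ turns out to be the leading term of the weighted polynomial in the
whole disk.

The ingredients have a history. The two equations are a form of the
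Marchenko equations of Geronimo and Case \cite{GC}, whose use for fixed
weights is discussed in \cite[\S 2]{MM}. Closely related series appear in
\cite{MMS} for analytic weights and in \cite{BIK} in prediction theory.
For fixed symbols, bounding the Hankel operators involved by polynomial
approximation is a device of B\"ottcher and Silbermann; see \cite{BW}.
Johansson and Lambert \cite{JL} estimate such operators when the symbol is
the exponential of a large trigonometric polynomial. Truncations of
$n$-dependent degree are used in \cite{DIK}, and on annuli of width
$\log(n)/n$ in H\"ubner's work on Bergman polynomials \cite{Hubner}. The
extension $E_k$ below, and the use of the condition $1+\Omega'>0$ to make
it decay, come from \cite{MM}. Our contribution is to combine these ideas
so that they reach varying weights of finite smoothness with no loss in
the rates.

\subsection{Outline and summary of results.}
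The two equations are derived in \S~\ref{sec:equations}. In
\S~\ref{sec:main} we state and prove Theorem~\ref{thm:main}, which covers
the general theorems of \cite{MM} for fixed weights (Theorems 3.1--3.4, in
the numbering of the arXiv version) and for varying weights (Theorems
4.1--4.4). That proof is complete at the end of \S~\ref{sec:main}. As a
supplement, \S~\ref{sec:jumps} treats the special weights of
\cite[Theorem 3.5]{MM}. Two statements inside the disk, in Theorems 3.5
and 4.3 of \cite{MM}, are false as printed near certain points. We prove
corrected forms, and give counterexamples to the printed ones in
Appendix~\ref{app:limits}. No result of \cite{MM} is used.

\subsection{Notation.}
We write $z=re^{i\theta}$ and $t=-\log r$, so that $z=e^{i(\theta+it)}$.
For a function $f$ on the circle, $f_j$ is its $j$th Fourier coefficient,
and $f'$ and $f^{(p)}$ are derivatives in $\theta$. Norms and inner
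products are taken with respect to $d\theta/2\pi$. Let $W$ be the algebra
of absolutely convergent Fourier series, which contains every $f$ with
$f'\in L^2$. Let $W_+$ and $W_-$ be its subalgebras with frequencies
$j\ge0$ and $j<0$. Their elements extend analytically to $|z|<1$ and
$|z|>1$ respectively. The projection onto the frequencies $j\ge0$ is
denoted by $P$.

Throughout, $V$ is real and of class $C^{k-1,1}(S^1)$ with $k\ge1$, that
is, $V^{(k)}\in L^\infty$. Put
\[
N(z):=\sum_{j\ge1}V_{-j}z^{-j},\qquad
N^*(z):=\overline{N(1/\overline z)},\qquad
\Omega(\theta):=2\,\Im N(e^{i\theta}).
\]
On the circle $V=N+V_0+N^*$ and $i\Omega=N-N^*$. The functions $N$, $N^*$
and $\Omega$ have $k$ derivatives in $L^2$, so they are of class
$C^{k-1}$. Their $k$th derivatives need not be bounded. For
$f\in C^{k-1}(S^1)$ let
\[
E_kf(z):=\sum_{p=0}^{k-1}f^{(p)}(\theta)\frac{(it)^p}{p!}.
\]
All estimates are for sufficiently large $n$. The letter $C$ and the
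symbol $O$ involve constants independent of $n$ and $z$.

\section{Two Scalar Equations for the Orthogonal Polynomials}
\label{sec:equations}
Let $\phi=e^{-\lambda V}$ with $\lambda>0$, and define
\[
F:=\pi_nz^{-n}e^{-\lambda N},\qquad G:=\pi_ne^{-\lambda N^*},\qquad
u:=z^ne^{i\lambda\Omega}.
\]
Then $F-1\in W_-$ and $G\in W_+$, and on the circle $|u|=1$ and $G=uF$.

\begin{prop}\label{prop:equations}
There are $A\in W_+$ and $h\in W_-$ such that
\begin{equation}\label{eq:rep}
F=A+\overline uh,\qquad G=uA+h.
\end{equation}
If $u=g+w$ with any $g\in W_+$, then
\begin{equation}\label{eq:system}
h=-(I-P)(wA),\qquad A=1-P(\overline wh).
\end{equation}
\end{prop}
\begin{proof}
Orthogonality says that $(\phi\pi_n)_j=0$ for $0\le j<n$. Thus
$\phi\pi_n=z^na+b$ with $a\in W_+$ and $b\in W_-$. Multiplying by
$z^{-n}e^{\lambda(V_0+N^*)}$ gives \eqref{eq:rep}, with
$A=e^{\lambda(V_0+N^*)}a$ and $h=e^{\lambda(V_0+N)}b$. Now apply $I-P$ to
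the formula for $G$ and $P$ to the formula for $F$, noting that
$gA\in W_+$ and $\overline gh\in W_-$.
\end{proof}

\section{Fixed and Exponentially Varying Weights}\label{sec:main}

\subsection{Asymptotic formulae for $\pi_n(z)$ and $\gamma_n$.}
\label{sec:statement}
We treat the following two cases together:
\begin{itemize}
\item[]{\bf Fixed weights.} $\lambda=1$ and $k\ge1$.
\item[]{\bf Varying weights.} $\lambda=n$, $k\ge2$, and
$1+\Omega'(\theta)>0$ for all $\theta$.
\end{itemize}
In both cases put
\[
\delta:=\lambda n^{-k}\le 1/n,\qquad \eta:=\delta\log n,\qquad
U(z):=z^ne^{i\lambda E_k\Omega(z)}.
\]
For fixed weights we call every $\rho_0\in(0,1)$ \emph{admissible}. For
varying weights we call $\rho_0$ admissible if $t+\Im E_k\Omega(z)>0$ for
$\rho_0\le|z|<1$. Since $t+\Im E_k\Omega=t(1+\Omega')+O(t^3)$, all
$\rho_0$ close to $1$ are admissible. When $k\le3$ the cubic term is
absent, and all $\rho_0$ are admissible.

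\begin{theorem}\label{thm:main}
In either case the following hold, for each fixed $\rho\in(0,1)$.
\begin{itemize}
\item[(a)] For each $p\ge0$,
$\displaystyle\ \sup_{|z|\ge1/\rho}\left|\frac{d^p}{dz^p}
\left[\pi_n(z)z^{-n}e^{-\lambda N(z)}-1\right]\right|\le C\delta^2$.
\item[(b)] For $0\le p<k$,
$\displaystyle\ \sup_{|z|\ge1}\left|\frac{d^p}{dz^p}
\left[\pi_n(z)z^{-n}e^{-\lambda N(z)}-1\right]\right|
\le Cn^p\delta\log n$.
\item[(c)] For each admissible $\rho_0$,
\[
\sup_{|z|\le\rho}\left|\pi_n(z)e^{-\lambda N^*(z)}\right|\le C\delta,
\qquad
\sup_{\rho_0\le|z|\le1}\left|\pi_n(z)e^{-\lambda N^*(z)}-U(z)\right|
\le C\delta\log n.
\]
For fixed weights, $U$ may be replaced by $U_V:=z^ne^{-V_0-2N^*+E_kV}$.
\item[(d)] Both $\gamma_n^2e^{-\lambda V_0}$ and
$\gamma_{n-1}^2e^{-\lambda V_0}$ are $1+O(\delta^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{MM} the bounds in (a) and (d) are $\delta^2\log n$. The bound in
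(b) is $n^{2p}\delta\log n$, and it requires $k\ge2p+1$ for fixed weights
and $k\ge2p+2$ for varying weights. Part (c) with $U_V$, multiplied by the
bounded function $e^{N^*}$, is their Theorem 3.3. Part (c) for varying
weights is their Theorem 4.3. That theorem is printed for all $\rho_0$,
although its proof concerns $\rho_0$ close to $1$.
Appendix~\ref{app:limits} shows that it fails for every inadmissible
$\rho_0$, so (c) covers exactly the range in which it is true.
\end{remark}

\subsection{Approximation of $u$ by an analytic function.}
Fix an admissible $\rho_0$. There is a constant $c\in(0,1]$ such that
\begin{equation}\label{eq:Udecay}
e^{-Cnt}\le|U(z)|\le e^{-cnt},\qquad \rho_0\le|z|\le1.
\end{equation}
Indeed, $\log|U|=-nt-\lambda\Im E_k\Omega$, and $t^{-1}\Im E_k\Omega$ is
continuous on the closed annulus. For varying weights it exceeds $-1$
there. Fix $\varepsilon$ with $0<\varepsilon\le c/(8k)$, and put
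\[
m:=\varepsilon n,\qquad \tau:=\frac{\log n}{4m},\qquad\text{so that}\qquad
e^{2m\tau}=n^{1/2},\qquad e^{-cn\tau}\le n^{-2k}.
\]

\subsubsection{Truncation of the Fourier series.}
Let $\chi$ be the continuous even function equal to $1$ on $[0,1/2]$,
linear on $[1/2,1]$, and zero on $[1,\infty)$. We use the de la Vall\'ee
Poussin means
\[
\tilde f(z):=\sum_j\chi(j/m)f_jz^j,
\]
which are Laurent polynomials of degree less than $m$. The first estimate
below is of the classical Favard--Akhiezer--Krein type.

\begin{lemma}\label{lem:truncate}
If $f$ is one of $N$, $N^*$, $\Omega$, $V$, then
\begin{align}
\|(f-\tilde f)^{(p)}\|_\infty&\le Cn^{p-k},&&0\le p<k,
\label{eq:approx}\\
|\tilde f(z)-E_kf(z)|&\le Cn^{-k}e^{mt}\log n,&&0<|z|\le1.
\label{eq:taylor}
\end{align}
\end{lemma}
\begin{proof}
If $a,a'\in L^2(\mathbb R)$, then $a(x)=\int b(y)e^{-ixy}\,dy$ with
$b\in L^1(\mathbb R)$, by Plancherel's theorem and the Cauchy--Schwarz
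inequality. The function with Fourier coefficients $a(j/m)(ij)^kV_j$ is
then $\int b(y)V^{(k)}(\theta-y/m)\,dy$, which is bounded uniformly in
$m$.

Take $a(x)=(1-\chi(x))(ix)^{p-k}$ for $x<0$ and $a(x)=0$ for $x\ge0$,
where $p<k$. This shows that $m^{k-p}(N-\tilde N)^{(p)}$ is bounded.
Taking $a=\chi$ shows that $\tilde V^{(k)}$ is bounded. Now
$\tilde N^{(k)}$ is the convolution of $\tilde V^{(k)}$ with the Dirichlet
kernel $\sum_{-m<j<0}e^{ij\theta}$, whose $L^1$ norm is $O(\log n)$.
Bernstein's inequality, $\|T'\|_\infty\le m\|T\|_\infty$ for trigonometric
polynomials of degree at most $m$, then gives
$\|\tilde N^{(p)}\|_\infty\le Cm^{p-k}\log n$ for $p\ge k$, with $C$
independent of $p$. These bounds pass to $N^*$, $\Omega$ and $V$ by
conjugation and linearity. In particular \eqref{eq:approx} holds. Finally,
Taylor's series gives
\[
\tilde f(z)-E_kf(z)=\sum_{p<k}(\tilde f-f)^{(p)}(\theta)\frac{(it)^p}{p!}
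+\sum_{p\ge k}\tilde f^{(p)}(\theta)\frac{(it)^p}{p!}.
\]
The $p$th term is at most $Cm^{-k}\log(n)\,(mt)^p/p!$, and
\eqref{eq:taylor} follows.
\end{proof}

\subsubsection{The analytic part of $u$.}
The function $\tilde u:=z^ne^{i\lambda\tilde\Omega(z)}$ is analytic for
$z\neq0$. Define
\[
g(z):=\sum_{j\ge m}\tilde u_jz^j,\qquad w:=u-g.
\]

\begin{prop}\label{prop:split}
We have
\begin{gather}
|g-\tilde u|\le Cn^{-2k}\quad\text{for }0\le t\le\tau,\qquad
|g|\le Cn^{-2k}\quad\text{for }|z|\le e^{-\tau},\label{eq:g}\\
|g-U|\le C\left(\eta e^{mt}|U|+n^{-2k}\right)\le C\eta
\quad\text{for }\rho_0\le|z|\le1,\label{eq:gU}\\
\|w\|_\infty\le C\delta,\qquad\|w'\|_2\le Cn.\label{eq:w}
\end{gather}
\end{prop}
\begin{proof}
For $0\le t\le2\tau$ we have $\eta e^{mt}\le n^{-1/2}\log n\to0$. So
\eqref{eq:taylor} and \eqref{eq:Udecay} give
\begin{equation}\label{eq:utilde}
\tilde u=U\left(1+O(\eta e^{mt})\right),\qquad|\tilde u|\le2e^{-cnt},
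\qquad0\le t\le2\tau.
\end{equation}
By Cauchy's inequality on the circle $t=2\tau$,
$|\tilde u_j|\le2n^{-4k}e^{2\tau j}$. Hence for $0\le t\le\tau$,
\[
|\tilde u-g|\le2n^{-4k}\sum_{j<m}e^{(2\tau-t)j}
\le\frac{2n^{-4k}e^{2m\tau}}{1-e^{-\tau}}\le Cn^{3/2-4k}\le Cn^{-2k}.
\]
In particular $|g|\le Cn^{-2k}$ on the circle $t=\tau$, and therefore
inside it. This proves \eqref{eq:g}. For $t\le\tau$, \eqref{eq:gU} follows
from \eqref{eq:g} and \eqref{eq:utilde}. For $t\ge\tau$, both $g$ and $U$
are $O(n^{-2k})$.

On the unit circle $\Omega$ and $\tilde\Omega$ are real, so
$|u-\tilde u|\le\lambda|\Omega-\tilde\Omega|\le C\delta$ by
\eqref{eq:approx}. With \eqref{eq:g} this bounds $\|w\|_\infty$. By
Parseval's identity,
$\|w'\|_2\le\|u'\|_2+\|\tilde u'\|_2\le2n+2\lambda\|\Omega'\|_2\le Cn$.
\end{proof}

\subsubsection{Estimates from the two equations.}
\begin{prop}\label{prop:small}
We have $\|h\|_2\le C\delta$ and $\|A-1\|_2\le C\delta^2$. Moreover,
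\begin{equation}\label{eq:basic}
\|F-1\|_2+\|G-g\|_2\le C\delta,\qquad
\|F-1\|_\infty+\|G-g\|_\infty\le C\eta.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:system} and \eqref{eq:w}, $\|h\|_2\le C\delta\|A\|_2$ and
$\|A-1\|_2\le C\delta\|h\|_2$. Thus $\|A\|_2\le2$ for large $n$, and the
first two bounds follow.

For the uniform norm, write \eqref{eq:system} as $h=K_wA$ and
$1-A=K_{\overline w}h$, where by Plemelj's formula
\[
K_wf(z):=P(wf)(z)-w(z)Pf(z)
=\frac1{2\pi i}\oint_{|s|=1}\frac{w(s)-w(z)}{s-z}f(s)\,ds,
\qquad f\in W,\quad|z|=1.
\]
By \eqref{eq:w} and the Cauchy--Schwarz inequality,
$|w(s)-w(z)|\le C\min(\delta,n|s-z|^{1/2})$. Splitting the integral at
$|s-z|=(\delta/n)^2\ge n^{-2k-2}$ gives
$\|K_wf\|_\infty\le C\eta\|f\|_\infty$, and the same holds for
$K_{\overline w}$. Since $\eta\to0$, the argument just given yields
$\|h\|_\infty\le C\eta$ and $\|A-1\|_\infty\le C\eta^2$. Now
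\eqref{eq:basic} follows from $F-1=(A-1)+\overline uh$ and
$G-g=u(F-1)+w$.
\end{proof}

\subsection{Proof of the theorem stated in \S~\ref{sec:statement}.}

\subsubsection{Away from the circle on the outside. Proof of (a).}
If $1\le j\le m$, then $z^{-j}g\in W_+$ is orthogonal to $h$. So by
\eqref{eq:rep},
\[
|F_{-j}|=|\langle h,z^{-j}u\rangle|=|\langle h,z^{-j}w\rangle|
\le C\delta^2.
\]
The coefficients with $j>m$ are bounded, by \eqref{eq:basic}. For
$|z|\ge1/\rho$ they make an exponentially small contribution to the series
$F-1=\sum_{j\ge1}F_{-j}z^{-j}$ and to each of its derivatives. This proves
(a).

\subsubsection{Up to the circle. Proof of (b).}
The case $p=0$ is \eqref{eq:basic} and the maximum principle. For the
derivatives, let $R:=N-\tilde N$ and $R^*(z):=\overline{R(1/\overline z)}$.
By \eqref{eq:approx} and the maximum principle,
\begin{equation}\label{eq:R}
\lambda\frac{d^pR}{dz^p}=O(n^p\delta),\qquad|z|\ge1,\quad0\le p<k.
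\end{equation}
The function $H:=\pi_nz^{-n}e^{-\lambda\tilde N}$ is analytic for
$z\ne0$. For $|z|\ge1$ it equals $Fe^{\lambda R}=1+O(\eta)$. For
$0\le t\le1/n$ it equals $Ge^{\lambda R^*}/\tilde u$. In that annulus
$G=\tilde u+O(\eta)$ by \eqref{eq:basic}, the maximum principle and
\eqref{eq:g}, while $|\tilde u|\ge1/C$ by \eqref{eq:Udecay} and
\eqref{eq:utilde}. Hence $H=1+O(\eta)$ for all $|z|\ge e^{-1/n}$. Cauchy's
inequality on disks of radius $1/(2n)$ shows that the $p$th derivative of
$H-1$ is $O(n^p\eta)$ for $|z|\ge1$. Part (b) now follows from
$F=He^{-\lambda R}$, \eqref{eq:R} and the Leibniz rule.

\subsubsection{Inside the circle. Proof of (c).}
For $f\in W_+$ and $|z|<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:point}
|f(z)|\le(1-|z|)^{-1/2}\|f\|_2.
\end{equation}
Applied to $G-g$, this and \eqref{eq:g} give $G=O(\delta)$ for
$|z|\le\rho$. By the maximum principle $G-g=O(\eta)$ in the closed disk,
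so \eqref{eq:gU} gives the second estimate.

For fixed weights, the exponents in $U/z^n$ and $U_V/z^n$ are bounded for
$\rho_0\le|z|\le1$. Since $i\Omega=V-V_0-2N^*$ on the circle, they differ
by $2(N^*-E_kN^*)=2R^*+2(\tilde N^*-E_kN^*)$. By
Lemma~\ref{lem:truncate} this is $O(\eta e^{mt})$, and so
\begin{equation}\label{eq:UV}
U-U_V=O(\eta|z|^{n-m}),\qquad\rho_0\le|z|\le1.
\end{equation}

\subsubsection{The normalization constants. Proof of (d).}
On the circle $|\pi_n|^2\phi=e^{-\lambda V_0}|F|^2$. Therefore
\[
\gamma_n^{-2}e^{\lambda V_0}=\|F\|_2^2=1+\|F-1\|_2^2=1+O(\delta^2).
\]
For any weight, the Szeg\H{o} recurrence gives
$\gamma_{n-1}^2=(1-|\pi_n(0)|^2)\gamma_n^2$; see \cite[\S 1.5]{Simon}.
Since $\pi_n(0)=G(0)=O(\delta)$, the proof of Theorem~\ref{thm:main} is
complete.\qed

\section{Fixed Weights with Jumps in a Derivative}\label{sec:jumps}
Let $\lambda=1$ and $k\ge2$. Suppose that $V^{(k)}$ has nonzero jumps
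$\Delta_j=V^{(k)}(\theta_j+)-V^{(k)}(\theta_j-)$ at
$\theta_1,\dots,\theta_\ell$, and has a Lipschitz derivative between them.
Put
\[
f_n(z):=\frac{i^{k+1}}{2\pi}\sum_{j=1}^\ell\Delta_je^{i\Omega(\theta_j)}
\frac{e^{i(n+1)\theta_j}}{e^{i\theta_j}-z},\qquad
d(z):=\min_j|z-e^{i\theta_j}|.
\]
Let $B$ be a bounded function equal to $1$ near the unit circle and to $0$
for $|z|<\rho_0$.

\begin{theorem}\label{thm:jumps}
Let $0<\sigma<k-1$. Uniformly for $|z|^n\le n^{\sigma-k}$,
\[
n^{k+1}\left(\pi_n(z)e^{-N^*(z)}-B(z)U_V(z)\right)
=f_n(z)+O\left(\frac1{d(z)\log n}\right).
\]
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{MM} asserts an error $o(1)$ up to the poles of $f_n$,
for every $\sigma>0$. Its proof takes $\sigma$ small, and evaluates each
pole term with a relative error $O(1/\log n)$, as we do here. An absolute
error $o(1)$ is not attainable near the poles; see
Appendix~\ref{app:limits}.
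\end{remark}

\begin{proof}
Take $\varepsilon$ so small that also $(1-\varepsilon)(k-\sigma)>1$. In
the region considered, $1-|z|\ge\log(n)/(2n)$, and both $\eta|z|^{n-m}$
and $n^{1/2-2k}$ are $O(n^{-k-1}/\log n)$. We call terms of this last size
negligible.

By \eqref{eq:rep}, $G=P(uA)$, and $\|A-1\|_2\le Cn^{-2k}$. On the circle,
\eqref{eq:approx} and \eqref{eq:g} give
\[
u=\tilde ue^{R-R^*}=g-gR^*+uR+O(n^{-2k}).
\]
Thus $G-(g-gR^*+P(uR))$ has $L^2$ norm $O(n^{-2k})$, and it is negligible
by \eqref{eq:point}. Since $|U|\le C|z|^n$ for $\rho_0\le|z|\le1$, the
terms $gR^*$ and $g-BU_V$ are negligible by \eqref{eq:g}, \eqref{eq:gU}
and \eqref{eq:UV}. It remains to evaluate $P(uR)$.

Let $\psi(x):=(1-\chi(x/\varepsilon))x^{-k-1}$ for $x>0$, and $\psi(x):=0$
for $x\le0$. This function is bounded and Lipschitz, and $\psi(1)=1$.
Integrating by parts $k+2$ times in the formula for $V_{-q}$ gives,
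uniformly for $q\in\mathbb Z$,
\[
n^{k+1}R_{-q}=\frac{i^{k+1}}{2\pi}\sum_j\Delta_je^{iq\theta_j}\psi(q/n)
+O(1/n).
\]
The function $v:=e^{i\Omega}$ has two derivatives in $L^2$, so
$\sum_q(1+|q|)|v_q|<\infty$. Hence, uniformly in $l$,
\[
n^{k+1}(uR)_l=n^{k+1}\sum_qv_qR_{l-n-q}
=\frac{i^{k+1}}{2\pi}\sum_j\Delta_je^{i\Omega(\theta_j)}
e^{i(n-l)\theta_j}\psi(1-l/n)+O(1/n).
\]
Multiply by $z^l$ and sum over $l\ge0$. With
$S(x):=\sum_{l\ge0}\psi(1-l/n)x^l$, we obtain
\begin{equation}\label{eq:S}
n^{k+1}(G-BU_V)=\frac{i^{k+1}}{2\pi}\sum_j\Delta_je^{i\Omega(\theta_j)}
e^{in\theta_j}S(ze^{-i\theta_j})+O(1/\log n).
\end{equation}
Consecutive coefficients of $S$ differ by $O(1/n)$. So
$(1-x)S(x)=1+O(1/\log n)$ for $|x|=|z|$, and the theorem follows.
\end{proof}

\appendix
\section{Limits of Validity Inside the Disk}\label{app:limits}
First consider a varying weight and an inadmissible $\rho_0$. There is a
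point $z_0$ with $\rho_0\le|z_0|<1$ and $|U(z_0)|\ge1$ for all $n$, whereas
$G(z_0)\to0$ by Theorem~\ref{thm:main}(c). By continuity, the supremum of
$|G-U|$ over $\rho_0<|z|<1$ does not tend to zero. Such radii do occur.
For $V=\frac12\cos\theta$ and $k=4$ we have
$1+\Omega'=1-\frac12\cos\theta>0$, but at $\theta=0$,
\[
t+\Im E_4\Omega=\frac t2-\frac{t^3}{12}\le0\qquad\text{for }t\ge\sqrt6.
\]

Next, in the setting of \S~\ref{sec:jumps}, take $z=xe^{i\theta_1}$ with
$x=1-n^{-3/4}$. For large $n$ this point satisfies
$|z|^n\le n^{\sigma-k}$, whatever the value of $\sigma>0$. Since
$\psi\ge0$, and $\psi(1-l/n)\ge1+l/n$ for $0\le l\le n/2$,
\[
S(x)-\frac1{1-x}\ge\frac1n\sum_{0\le l\le n/2}lx^l-\frac{x^{n/2}}{1-x}
=(1+o(1))\,n^{1/2}.
\]
The terms of \eqref{eq:S} with $j\ne1$ differ from the corresponding terms
of $f_n$ by $o(1)$. Hence $n^{k+1}(G-BU_V)-f_n$ is unbounded along these
points.

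\end{document}
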